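\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The almost complex Monge-Amp\`ere equation]{A short solution of the Dirichlet
problem for the almost complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pli\'s's theorem on the smooth solvability of the
Monge-Amp\`ere equation in strictly pseudoconvex domains of almost complex
manifolds. The interior estimates for the gradient and for the real Hessian come
from one calculation, and the boundary estimates for the Hessian from one barrier.
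\end{abstract}

\maketitle

Consider an almost complex manifold $(M,J)$ with $\dim_{\mathbb R}M=2n$ and a smooth
strictly pseudoconvex domain $\Omega\Subset M$ (see section \ref{notation} for the
terminology). Given a smooth positive volume form $dV$ on $\bar\Omega$ and a function
$\varphi\in\cC^\infty(\bar\Omega)$, we look for $u$ such that
\begin{equation}\label{DP}
\left\{
\begin{array}{l}
u\in\mathcal{PSH}(\Omega)\cap\cC^\infty(\bar\Omega),\\
(\ddb u)^n=dV\ \mbox{ in }\Omega,\\
u=\varphi\ \mbox{ on }\po.
\end{array}
\right.
\end{equation}
Our aim is a simple proof of the main result of \cite{pl}.

\begin{thr}\label{main}
The problem \eqref{DP} has exactly one solution.
\end{thr}

For domains in $\mathbb C^n$ this is due to Caffarelli, Kohn, Nirenberg and Spruck
\cite{ckns}. When $J$ is not integrable, the hardest step is to bound the second
derivatives inside $\Omega$. Pli\'s had the idea of estimating the whole real Hessian
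directly. Chu, Tosatti and Weinkove \cite{ctw} reported an error in this step of
\cite{pl}, and proved the estimate on closed manifolds by a much more involved
argument. Zhang \cite{z} adapted their argument to the Dirichlet problem, assuming
only that there is a strictly plurisubharmonic subsolution; his result contains
Theorem \ref{main}. For other equations on almost Hermitian manifolds see
\cite{lz,chz}.

The difficulty appears when the maximum principle is applied to the largest
eigenvalue of the Hessian times a weight: one gets a term of the wrong sign which is
quadratic in the gradient of the weight. The proofs in \cite{ctw,z} perturb the
Hessian, differentiate its largest eigenvalue twice, put a function of $|\nabla u|^2$
into the test quantity, and control the third order terms through a series of cases
and lemmas. We need none of these steps. We replace the maximizing direction $X$ by
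$X+tJX$, where the function $t$ is conjugate to the logarithm of the weight to first
order. The bad term then cancels, and the third order terms fit into a single square.
The same calculation (Lemma \ref{rotation}) gives the gradient estimate. On the
boundary we use one global barrier twice, which replaces the construction with
$J$-holomorphic discs and cubic polynomials in \cite{pl}. From elliptic theory we
quote only the Evans-Krylov and Schauder estimates, as the earlier proofs do.

Several ingredients are borrowed. From \cite{pl} we take a vector field which commutes
with the frame at one point, and the squares of tangential derivatives in the barrier
(a device going back to \cite{ckns}). Doubly exponential weights and the vector
$X-iJX$ are used in \cite{ctw,z}. The second application of the barrier is
Trudinger's argument \cite{t}. Moving the direction of differentiation together with
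the point is the idea of Krylov's quasiderivatives \cite{k2}, and in $\mathbb C^n$ the
real Hessian has been estimated along holomorphic motions in \cite{bt,gmyz}, among
others. The closest relative of Lemma \ref{rotation} that we know is in the recent
work of Hung, Liu and Trudinger \cite{hlt} on interior estimates in $\mathbb C^n$.
They work with three collinear points, and multiply the segment by a holomorphic
factor chosen to keep their penalty function stationary.

\numberwithin{equation}{section}\numberwithin{thr}{section}

\section{Notation}\label{notation}

The bundle $T^{1,0}$ consists of the vectors $X-iJX$ with $X\in TM$, and $T^{0,1}$ is
its conjugate. For a real function $v$ and sections $\zeta,\eta$ of $T^{1,0}$ put
$$Hv(\zeta,\bar\eta)=\partial\bar\partial v(\zeta,\bar\eta)
=\zeta\bar\eta v-[\zeta,\bar\eta]^{0,1}v .$$
This is a hermitian form on $T^{1,0}$. A smooth function $v$ is plurisubharmonic
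exactly when $Hv\geq0$ (see \cite{pa}). Strict pseudoconvexity means that
$\Omega=\{\rho<0\}$, where $\rho$ is smooth near $\bar\Omega$, $H\rho>0$, and
$d\rho\neq0$ on $\po$.

Lengths are measured in the $J$-invariant Riemannian metric for which
$|\zeta|^2=H\rho(\zeta,\bar\zeta)$, and $\nabla$ is its Levi-Civita connection. The
forms $Hv$ and $\nabla^2v$ have the same second order part, so
\begin{equation}\label{H}
Hv(\zeta,\bar\eta)=\nabla^2v(\zeta,\bar\eta)+O(|\nabla v|\,|\zeta|\,|\eta|).
\end{equation}
In particular, if $X$ is a real unit vector and $\xi=X-iJX$, then
\begin{equation}\label{HX}
Hv(\xi,\bar\xi)=\nabla^2v(X,X)+\nabla^2v(JX,JX)+O(|\nabla v|).
\end{equation}
Hence $Hv\leq0$ at an interior local maximum of $v$.

By $\zeta_1,\dots,\zeta_n$ we denote a local orthonormal frame of $T^{1,0}$, and we
write
$$v_p=\zeta_pv,\qquad v_{\bar p}=\bar\zeta_pv,\qquad
D_{p\bar q}=\zeta_p\bar\zeta_q-[\zeta_p,\bar\zeta_q]^{0,1}.$$
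If $dV=f(\ddb\rho)^n$, the equation in \eqref{DP} becomes
\begin{equation}\label{MA}
\det(A_{p\bar q})=f,\qquad\mbox{where }A_{p\bar q}=D_{p\bar q}u .
\end{equation}
Since $f>0$, every solution satisfies $Hu>0$ on $\bar\Omega$.

\section{Comparison principle}

Let $u\in\cC^2(\bar\Omega)$ satisfy $Hu>0$. Denote by $Lv$ the trace of $Hv$ with
respect to $Hu$. Then $Lu=n$ and $L\rho>0$.

\begin{prp}\label{cp}
Let $v\in\cC^2(\bar\Omega)$.\\
i) If $Lv\geq0$ in $\Omega$ and $v\leq0$ on $\po$, then $v\leq0$ in $\Omega$.\\
ii) If $Hv\geq0$ and $(\ddb v)^n\geq(\ddb u)^n$ in $\Omega$, and $v\leq u$ on $\po$,
then $v\leq u$ in $\Omega$.
\end{prp}

\begin{proof}
i) For $\varepsilon>0$ we have $L(v+\varepsilon\rho)>0$, so $v+\varepsilon\rho$ has no
maximum in $\Omega$. Let $\varepsilon\to0$.

ii) The inequality between the arithmetic and geometric means gives $Lv\geq n=Lu$.
Apply i) to $v-u$.
\end{proof}

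Part ii) gives the uniqueness in Theorem \ref{main}.

\section{A priori estimates}

Throughout this section $u$ is a solution of \eqref{DP}. We shall bound its $\cC^2$
norm.

\subsection{Technical preparation}

Constants $C$, and those implied by $O(\cdot)$, depend only on $\Omega$, $J$, $\rho$,
$\varphi$ and a bound for $\|\log f\|_{\cC^2(\bar\Omega)}$. A function or a vector
field is \emph{under control} if it and its derivatives are bounded by such constants.

When we compute at a point, we choose the frame so that
$A_{p\bar q}=A_p\delta_{pq}$ at that point. It is enough to apply a constant unitary
matrix to one of finitely many fixed frames, so the frame is under control. Then
$$Lv=\sum_p\frac{D_{p\bar p}v}{A_p},\qquad
\cT:=L\rho=\sum_p\frac1{A_p}\geq nf^{-1/n}\geq\frac1C .$$
Put $\langle\partial v,\partial w\rangle=\sum_pA_p^{-1}v_p\overline{w_p}$ and
$\|\partial v\|^2=\langle\partial v,\partial v\rangle$. For real $v,w$ we have
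$$L(vw)=vLw+wLv+2\re\langle\partial v,\partial w\rangle,\qquad
L(e^v)=e^v(Lv+\|\partial v\|^2).$$
Differentiating the logarithm of \eqref{MA} along a real vector field $X$, we get
\begin{align}
L(Xu)&=X\log f+\sum_p\frac{[D_{p\bar p},X]u}{A_p},\label{d1}\\
L(X^2u)&=X^2\log f+\sum_{p,q}\frac{|XA_{p\bar q}|^2}{A_pA_q}
+\sum_p\frac{[D_{p\bar p},X^2]u}{A_p}.\label{d2}
\end{align}
Here
\begin{equation}\label{comm}
[D_{p\bar p},X]=\zeta_p[\bar\zeta_p,X]+\bar\zeta_p[\zeta_p,X]+\mbox{a vector field}.
\end{equation}

Both interior estimates use the function
$$h=e^{K(\rho-\min_{\bar\Omega}\rho)}\geq1,$$
where $K\geq4$ will be chosen at the end of each proof. \emph{Until it is chosen, the
constants $C$ and $O(\cdot)$ are independent of $K$.} Since $Kh/2\geq\sqrt K$ and
$Kh/2+|h_p|^2/h\geq\sqrt K|h_p|$, we have
\begin{equation}\label{Lh}
Lh=\sum_p\frac{Kh+|h_p|^2/h}{A_p}\geq\sqrt K\,\cE,
\qquad\mbox{where }\ \cE=\sum_p\frac{1+|h_p|}{A_p}\geq\cT .
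\end{equation}

For $k=1,2$ let $\mu_k(z)$ be the maximum of $\nabla^ku(V,\dots,V)$ over real unit
vectors $V\in T_zM$. Thus $\mu_1=|\nabla u|$, and $\mu_2$ is the largest eigenvalue of
the real Hessian. Suppose that
\begin{equation}\label{bad}
\begin{gathered}
e^{kh}\mu_k\mbox{ attains its maximum over $\bar\Omega$ at a point }z_0\in\Omega,\\
\mbox{and }\ \mu:=\mu_k(z_0)\geq1+\max_{\bar\Omega}|\nabla h|^2 .
\end{gathered}
\end{equation}
If we can exclude this for some $K$ under control, then an upper bound for $\mu_k$ on
$\po$ gives one on $\bar\Omega$.

Assuming \eqref{bad}, extend a unit vector which realizes $\mu_k(z_0)$ to a real
vector field $X$ near $z_0$ with
\begin{equation}\label{X}
[X,\zeta_p](z_0)=0,\qquad p=1,\dots,n .
\end{equation}
In a chart, \eqref{X} just prescribes the derivatives of the coefficients of $X$ at
$z_0$ along the real basis $\re\zeta_p,\im\zeta_p$. We take these coefficients to be
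affine in one of finitely many fixed charts, so $X$ is under control, independently
of $K$. Put
$$\xi=X-iJX=\sum_p\xi^p\zeta_p,\qquad \psi=h-h(z_0)-\log|X| .$$
At $z_0$ we have $\psi=0$ and, by \eqref{Lh} and \eqref{bad},
\begin{equation}\label{psi}
|\nabla\psi|^2\leq C\mu,\qquad \sum_p\frac{|\psi_p|}{A_p}\leq C\cE,\qquad
L\psi\geq(\sqrt K-C)\cE .
\end{equation}
Finally, define real functions $a,b,c$ by
$$\begin{array}{llll}
a=Xu,&b=(JX)u,&c=0&\mbox{if }k=1,\\[2pt]
a=\nabla^2u(X,X),&b=\nabla^2u(X,JX),&c=\nabla^2u(JX,JX)&\mbox{if }k=2,
\end{array}$$
and let $w=a+ib$.

\begin{lm}\label{rotation}
If \eqref{bad} holds, then at $z_0$ the quantity
$$Q_k=La+2k\re\langle\partial w,\partial\psi\rangle
+\big((k^2-k)\mu+2c\big)\|\partial\psi\|^2$$
satisfies $Q_k\leq-k(\sqrt K-C)\mu\cE$.
\end{lm}

\begin{proof}
Choose a smooth real function $t$ with $t=0$ and $t_p=-i\psi_p$ at $z_0$. In other
words, $\bar\partial(\psi+it)=0$ at this point. Evaluate $\nabla^ku$ on the vector
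$X+tJX$, whose length is $|X|(1+t^2)^{1/2}$. By \eqref{bad},
$$a+ktb+t^2c\leq\mu e^{-k\psi}(1+t^2)^{k/2}$$
near $z_0$, with equality at $z_0$. Moreover $b(z_0)=0$, because $X(z_0)$ is a
maximizing direction and $JX\perp X$. Applying $\zeta_p$ and $L$ at $z_0$, we obtain
$a_p=-k\mu\psi_p$ and
$$La+2k\re\langle i\partial b,\partial\psi\rangle+2c\|\partial\psi\|^2
\leq-k\mu L\psi+(k^2+k)\mu\|\partial\psi\|^2 .$$
Substituting $ib_p=w_p-a_p=w_p+k\mu\psi_p$ turns this into $Q_k\leq-k\mu L\psi$. Now
use \eqref{psi}.
\end{proof}

To exclude \eqref{bad} for large $K$, it is therefore enough to show that
$Q_k\geq-C\mu\cE$.

\subsection{Uniform estimate}

\begin{lm}\label{uniform}
We have $|u-\varphi|\leq C|\rho|$ in $\Omega$. In particular $|u|\leq C$ in $\Omega$
and $|\nabla u|\leq C$ on $\po$.
\end{lm}

\begin{proof}
Since $|L(u-\varphi)|=|n-L\varphi|\leq C\cT=L(C\rho)$, Proposition \ref{cp} i) applies
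to $C\rho\pm(u-\varphi)$.
\end{proof}

\subsection{Gradient estimate}

\begin{lm}\label{gradient}
We have $|\nabla u|\leq C$ on $\bar\Omega$.
\end{lm}

\begin{proof}
Assume \eqref{bad} with $k=1$ and compute at $z_0$. By \eqref{d1}, \eqref{comm} and
\eqref{X} we have $La=O(\mu\cT)$. Since $w=\bar\xi u$, we have
$w_p=A_p\bar\xi^p+O(\mu)$. Hence, by \eqref{psi},
$$Q_1=2\re(\bar\xi\psi)+O(\mu\cE)=O(\mu\cE).$$
For $K$ large this contradicts Lemma \ref{rotation}. So \eqref{bad} fails, and the
estimate follows from Lemma \ref{uniform}.
\end{proof}

\subsection{$\cC^{1,1}$ estimate}

Fix a real vector field $N$ on $\bar\Omega$ with $N\rho=1$ on $\po$. Using a partition
of unity, fix also real vector fields $X_1,\dots,X_l$ on $\bar\Omega$ whose span is
$T_zM$ at each $z\in\Omega$ and $T_z\po$ at each $z\in\po$. The functions
$y^j=X_j(u-\varphi)$ vanish on $\po$, and they are bounded by Lemma \ref{gradient}.

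\begin{lm}\label{barrier}
Let $v=Yu+\chi$, where the real vector field $Y$ and the real function $\chi$ are
under control on $\bar\Omega$. If $v\geq0$ on $\po$ and $v(P)=0$ at a point $P\in\po$,
then $Nv(P)\leq C$.
\end{lm}

\begin{proof}
The vectors $X_j,JX_j$ span $TM$ at every point of $\bar\Omega$, and
$JX_j-iX_j\in T^{0,1}$. So the $X_j$ together with $T^{0,1}$ span the complexified
tangent bundle, and we can write
$$[\bar\zeta_p,Y]=\sum_q\alpha_{pq}\bar\zeta_q+\sum_j\beta_{pj}X_j$$
with coefficients under control. It follows that
$$\zeta_p[\bar\zeta_p,Y]u=\alpha_{pp}A_p+\sum_j\beta_{pj}y^j_p+O(1).$$
Now \eqref{d1}, \eqref{comm} and $\cT\geq1/C$ give
$$|Lv|\leq C\sum_p\frac1{A_p}\Big(1+\sum_j|y^j_p|\Big).$$
Each $y^j$ has the same form as $v$, so this bound holds for $|Ly^j|$ too. Therefore
$$L\Big(v-\sum_j(y^j)^2\Big)
\leq\sum_p\frac1{A_p}\Big(C+C\sum_j|y^j_p|-2\sum_j|y^j_p|^2\Big)\leq C'L\rho .$$
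By Proposition \ref{cp} i) we get $v\geq\sum_j(y^j)^2+C'\rho\geq C'\rho$ in $\Omega$.
Equality holds at $P$ and $N$ points outwards, so $Nv(P)\leq C'$.
\end{proof}

\begin{lm}\label{boundary}
We have $|\nabla^2u|\leq C$ on $\po$.
\end{lm}

\begin{proof}
On $\po$ the tangential derivatives of $y^j$ vanish, and Lemma \ref{barrier} applied
to $\pm y^j$ gives $|Ny^j|\leq C$. Thus $|\nabla^2u(\cdot,X_j)|\leq C$ there. With
$s=N^2u$, and using \eqref{H}, we obtain on $\po$
\begin{equation}\label{s}
\nabla^2u=s\,d\rho\otimes d\rho+O(1),\qquad A_{p\bar q}=s\rho_p\rho_{\bar q}+O(1)
\end{equation}
in any orthonormal frame. At a given boundary point choose the frame so that
$\rho_p=0$ for $p<n$. All entries of $(A_{p\bar q})$ other than $A_{n\bar n}>0$ are
then bounded, so
$$f=A_{n\bar n}\det(A_{p\bar q})_{p,q<n}+O(1).$$
By \eqref{s} we only have to bound $A_{n\bar n}$. For $n=1$ we are done. For $n>1$ it
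suffices to prove that $m\geq1/C$, where
$$m=\min\{Hu(\zeta,\bar\zeta):\ z\in\po,\ \zeta\in T^{1,0}_z,\ \zeta\rho=0,\
|\zeta|=1\}.$$
Note that $0<m\leq C$ by \eqref{s}.

Let the minimum be attained at a point $P$ and a vector $\zeta$. Extend $\zeta$ to a
section of $T^{1,0}$ which is under control on $\bar\Omega$ and satisfies
$\zeta\rho=0$ on $\po$. On $\po$ the operator $\zeta\bar\zeta$ annihilates both
$u-\varphi$ and $\rho$, and $d(u-\varphi)=N(u-\varphi)\,d\rho$. Hence, by the
definition of $H$,
$$H(u-\varphi)(\zeta,\bar\zeta)=N(u-\varphi)\,H\rho(\zeta,\bar\zeta)
=|\zeta|^2N(u-\varphi)\quad\mbox{on }\po .$$
So the function
$$v=|\zeta|^2N(u-\varphi)+H\varphi(\zeta,\bar\zeta)-m|\zeta|^2$$
equals $Hu(\zeta,\bar\zeta)-m|\zeta|^2\geq0$ on $\po$ and vanishes at $P$. Since
$Nv(P)=s(P)+O(1)$, Lemma \ref{barrier} gives $s(P)\leq C$. By \eqref{s} all
eigenvalues of $Hu$ at $P$ are at most $C$. Their product is $f(P)$, so they are all
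at least $1/C$, and $m\geq1/C$.
\end{proof}

\begin{lm}\label{interior}
We have $|\nabla^2u|\leq C$ on $\bar\Omega$.
\end{lm}

\begin{proof}
By \eqref{HX}, Lemma \ref{gradient} and $Hu>0$, the eigenvalues of $\nabla^2u$ lie in
$[-\mu_2-C,\mu_2]$. In view of Lemma \ref{boundary}, it is enough to exclude
\eqref{bad} with $k=2$. Assume that it holds and compute at $z_0$, where now
$|\nabla^2u|\leq C\mu$. We have
$$Q_2=La+4\re\langle\partial w,\partial\psi\rangle+2(\mu+c)\|\partial\psi\|^2 .$$
We treat the three terms in turn, using the hermitian matrix
$B_{p\bar q}=XA_{p\bar q}$.

By \eqref{comm} and \eqref{X}, the second order coefficients of $[D_{p\bar p},X]$
vanish at $z_0$. So the operator
$$[D_{p\bar p},X^2]=2[D_{p\bar p},X]X-[[D_{p\bar p},X],X]$$
has no third order part at $z_0$, and $[D_{p\bar p},X^2]u=O(\mu)$. We have
$a=X^2u-(\nabla_XX)u$, and $L((\nabla_XX)u)=O(\mu\cT)$ by \eqref{d1} applied to the
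field $\nabla_XX$. Thus \eqref{d2} gives
$$La=\sum_{p,q}\frac{|B_{p\bar q}|^2}{A_pA_q}+O(\mu\cT).$$
Next, $w=\nabla^2u(X,\bar\xi)$. Changing the order of three derivatives of $u$ costs
$O(\mu)$, so
$$w_p=\zeta_pX\bar\xi u+O(\mu)=\sum_qB_{p\bar q}\bar\xi^q+O(\mu).$$
Finally, \eqref{HX} gives
$$\mu+c=\sum_qA_q|\xi^q|^2+O(1).$$
By \eqref{psi}, each of the three errors contributes $O(\mu\cE)$ to $Q_2$. Hence, up
to $O(\mu\cE)$, the quantity $Q_2$ equals
\begin{multline*}
\sum_{p,q}\left(\frac{|B_{p\bar q}|^2}{A_pA_q}
+4\re\frac{B_{p\bar q}\bar\xi^q\psi_{\bar p}}{A_p}
+2\frac{A_q|\xi^q|^2|\psi_p|^2}{A_p}\right)\\
=\sum_{p,q}\frac{|B_{p\bar q}+\psi_pA_q\xi^q+A_p\bar\xi^p\psi_{\bar q}|^2}{A_pA_q}
-2\re\big((\xi\psi)^2\big).
\end{multline*}
To check the identity, expand the square and use
$\overline{B_{p\bar q}}=B_{q\bar p}$. Since $|\xi\psi|^2\leq C\mu$ by \eqref{psi} and
$\cE\geq1/C$, we conclude that $Q_2\geq-C\mu\cE$. For $K$ large this contradicts Lemma
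\ref{rotation}.
\end{proof}

\section{Existence of the solution}

The rest is the usual continuity method. We use the Evans-Krylov theorem for uniformly
elliptic Bellman equations in the following local form (see \cite{e,k1,s}; a recent
proof of the boundary part is in \cite[Theorem 1.2]{ss}).

\begin{thr}\label{EK}
Let $U_r\subset\mathbb R^d$ denote either the ball $\{|x|<r\}$ or the half-ball
$\{|x|<r,\ x_d>0\}$. Let
$L_\gamma=\sum a_\gamma^{ij}\partial_i\partial_j+\sum b^i_\gamma\partial_i$ be a family
of real operators on $U_1$ with $\Lambda^{-1}I\leq(a^{ij}_\gamma)\leq\Lambda I$, whose
coefficients have $\cC^1$ norms at most $\Lambda$. Suppose that
$u\in\cC^\infty(\bar U_1)$ satisfies $\inf_\gamma L_\gamma u=F$ and, in the case of the
half-ball, $u=\varphi$ on $\{x_d=0\}$. Then
$$\|u\|_{\cC^{2,\alpha}(\bar U_{1/2})}
\leq C\big(\|u\|_{\cC^0}+\|F\|_{\cC^1}+\|\varphi\|_{\cC^3}\big),$$
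where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $\Lambda$.
\end{thr}

\begin{proof}[Proof of Theorem \ref{main}]
Only the existence remains. If $u$ solves \eqref{DP}, then by Lemmas \ref{gradient}
and \ref{interior} and by \eqref{MA} the eigenvalues of $A=(A_{p\bar q})$ lie in an
interval $[C^{-1},C]$. Consequently
$$f^{1/n}=\min_G\frac1n\sum_{p,q}G_{q\bar p}D_{p\bar q}u,$$
where $G$ runs over the constant hermitian matrices with $\det G=1$ and
$C^{-2}I\leq G\leq C^2I$. Indeed, $\frac1n\operatorname{tr}(GA)\geq(\det A)^{1/n}$, with
equality for $G=(\det A)^{1/n}A^{-1}$. Lemma \ref{uniform} and Theorem \ref{EK},
applied in finitely many charts, now give
\begin{equation}\label{final}
\|u\|_{\cC^{2,\alpha}(\bar\Omega)}\leq C,\qquad Hu\geq C^{-1}H\rho .
\end{equation}

Choose $R$ so large that $u_0=\varphi+R\rho$ satisfies $Hu_0>0$ on $\bar\Omega$. Put
$f_0=\det(D_{p\bar q}u_0)$ and $f_\tau=(1-\tau)f_0+\tau f$. Let $S$ be the set of
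$\tau\in[0,1]$ for which \eqref{DP} is solvable with $f_\tau$ in place of $f$. Then
$0\in S$. By Schauder theory, a solution of class $\cC^{2,\alpha}(\bar\Omega)$ with
$Hu>0$ on $\bar\Omega$ is smooth on $\bar\Omega$.

The linearization of $u\mapsto\log\det(D_{p\bar q}u)$ is $L$. By Proposition \ref{cp}
and Schauder theory, it is an isomorphism from
$\{v\in\cC^{2,\alpha}(\bar\Omega):v|_\po=0\}$ onto $\cC^{0,\alpha}(\bar\Omega)$. So $S$
is open by the implicit function theorem. The norms $\|\log f_\tau\|_{\cC^2}$ are
bounded, so \eqref{final} holds uniformly for $\tau\in S$, and $S$ is closed by the
Arzel\`a-Ascoli theorem. Hence $1\in S$.
\end{proof}

\end{document}
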